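# An elementary counterexample to the log canonical Beauville–Bogomolov decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernasconi, Filipazzi, Patakfalvi and Tsakanikas constructed, in every dimension $d\ge4$, a log canonical variety with trivial canonical class whose Albanese fibres vary birationally. We give a short, self-contained proof of their theorem. Our example is given by one equation, $w^2=f(x)z^2+h(x,t)$.

## 1. Introduction

We work over $\mathbb C$. We give a new proof of the following result [BFPT, Theorems 1.2 and 1.3].

**Theorem 1.** *For every $d\ge4$ there is a projective log canonical variety $X$ of dimension $d$ such that:*

* *(a) $K_X\sim0$;*
* *(b) the Albanese variety of $X$ is an elliptic curve $E$;*
* *(c) every fibre of the Albanese morphism $\alpha\colon X\to E$ is birational to only finitely many other fibres;*
* *(d) the map $\pi_1(X_{\rm reg})\to\pi_1(E)$ is an isomorphism.*

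*Consequently, every quasi-étale cover of $X$ is induced by an étale cover of $E$. The universal cover of $X_{\rm reg}$ is fibred over $\mathbb C$, and each fibre is birational to exactly countably many others. The quasi-étale universal cover of $X$ is not the product of a compact variety with some $\mathbb C^q$, so it has no Beauville–Bogomolov decomposition.*

**Previous work.** The proof in [BFPT] starts from a pencil of hypersurfaces of degree $d$ in $\mathbb P^d$. It reaches $X$ through a $\mathbb Q$-factorialization, a base change, blow-ups and three runs of the minimal model program. The singularities are controlled by the canonical bundle formula for generalized pairs and the theory of locally stable families. Property (c) is deduced from the birational superrigidity of these hypersurfaces (see [K]), their K-stability, and the separatedness of K-moduli.

Collins and Guenancia [CG] give related examples among log smooth pairs. Rösler [R] and Zhu [Z] prove positive results under extra hypotheses, and refer to [BFPT] for the counterexample. I know of no other proof of Theorem 1.

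**What is new.** The example and the proof are new, and none of the tools just listed is used. Our $X$ is a double cover of a projective bundle over an arbitrary elliptic curve. Properties (a), (b) and (d) are read off from its equation in §2. The fibres are birational to conic bundles, which we distinguish in §3 by writing down a pluricanonical form. Only textbook facts are assumed. In particular, no rigidity theorem is quoted.

The construction also gives a *smooth* projective variety $Y$ and a *smooth* irreducible divisor $D$, with $K_Y+D\sim0$, such that $Y$ satisfies (b) and (c). The corresponding statement in [BFPT] is for a plt pair.

**Credit for ideas.** The plan of fixing the Calabi–Yau boundary while varying a birationally rigid fibre comes from [BFPT]. The uniqueness of a conic bundle structure with large discriminant is Sarkisov's theorem [S]; see [P, §8] for a proof by maximal singularities. We prove the case we need by a direct argument, Lemma 3, which I have not seen elsewhere. Using the discriminant as an invariant of the generic conic goes back to Artin and Mumford [AM]. The computation of $\pi_1$ follows the idea of [N, Lemma 1.5].

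## 2. The example

Put $r=d-2\ge2$. Let $E$ be an elliptic curve and $N$ a line bundle of degree $1$ on $E$. A basis $s_0,s_1$ of $H^0(E,N^2)$ defines a double cover $E\to\mathbb P^1$. Choose general forms $q_0,q_1$ of degree $2r+4$ in $x=(x_0,\dots,x_r)$, and set
$$f=x_0^{2r+2}+\dots+x_r^{2r+2},\qquad h=s_0(t)\,q_0(x)+s_1(t)\,q_1(x)\qquad(t\in E).$$
Then $h$ is a general section of the globally generated line bundle $\mathcal O(2r+4)\boxtimes N^2$ on $T=\mathbb P^r\times E$. By Bertini's theorem,
$$\{f=0\}\text{ and }\{h=0\}\text{ are smooth divisors in }T\text{ that meet transversally.}\tag{1}$$

Let $P\to E$ be the bundle of lines in $\mathcal O_E^{\,r+1}\oplus N$. Its fibre coordinates $x_0,\dots,x_r$ are sections of $\mathcal O_P(1)$, and its last coordinate $z$ is a section of $\mathcal O_P(1)\otimes N$. The Euler sequence gives $\omega_P^{-1}=\mathcal O_P(r+2)\otimes N$. So $fz^2+h$ is a section of $\omega_P^{-2}$; call its divisor $R$. Inside the total space of $\omega_P^{-1}$, define
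$$\boxed{\,X=\{w^2=fz^2+h\}.\,}$$
This is a double cover of $P$ branched along $R$, so it is projective of dimension $d$. Let $\alpha\colon X\to E$ be the projection. Since $f$ is not a square, $X$ and all the fibres $X_t$ are integral.

The locus $\Sigma=\{x=0\}\subset P$ is a section of $P\to E$ contained in $R$. We identify it with its preimage in $X$. The equation shows that $X$ is singular along $\Sigma$.

### $X$ is log canonical and $K_X\sim 0$

The blow-up $\beta\colon P'\to P$ along $\Sigma$ is a $\mathbb P^1$-bundle over $T$. Locally over $T$ we regard $f$ and $h$ as functions. There $P'$ has fibre coordinates $[y:z]$, the map $\beta$ sends $[y:z]$ to $[yx:z]$, and the exceptional divisor is $D_0=\{y=0\}$. Hence
$$\beta^*R=R'+(2r+2)D_0,\qquad R'=\{fz^2+hy^2=0\}.$$
Since $K_{P'}=\beta^*K_P+rD_0$, we get
$$K_{P'}+\tfrac12R'+D_0=\beta^*\big(K_P+\tfrac12R\big).\tag{2}$$

At a singular point of $R'$ we would have $fz=hy=0$ and $z^2df+y^2dh=0$, which (1) excludes. The scheme $R'\cap D_0=\{f=y=0\}$ is also smooth. So the double cover
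$$Y=\{w'^{\,2}=fz^2+hy^2\}$$
of $P'$ is smooth, and $D=\{y=0\}\subset Y$ is a smooth irreducible divisor. The substitution $w=y^{r+1}w'$ defines a morphism $\mu\colon Y\to X$. It maps $D$ onto $\Sigma$ and identifies $Y\setminus D$ with $X\setminus\Sigma$.

Thus $X$ is a hypersurface in a smooth variety and is singular exactly along the curve $\Sigma$. So $X$ is normal. The double cover formula shows that $\omega_X$ is the pull-back of $\omega_P\otimes\omega_P^{-1}$, which proves (a). By (2) and the Hurwitz formula, $K_Y+D=\mu^*K_X$. Hence $X$ is log canonical.

### Proof of (b)

Each fibre of $Y\to T$ is a conic, possibly degenerate, and meets $D$. So every point of $X_t$ is joined to the point $\Sigma\cap X_t$ by a chain of rational curves. A morphism $\gamma$ from $X$ to an abelian variety is therefore constant on each $X_t$. Identifying $\Sigma$ with $E$, we get $\gamma=\gamma|_\Sigma\circ\alpha$. Hence $\alpha$ is the Albanese morphism.

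Similarly $Y\to T\to E$ is the Albanese morphism of $Y$, since the fibres of these two maps are conics and projective spaces.

### Proof of (d)

Put $U=X_{\rm reg}=Y\setminus D$. Locally over $T$, it is the family of affine conics $w^2-fz^2=h$. Where $f\neq0$, the local analytic coordinates $\xi,\xi^*=w\pm\sqrt f\,z$ turn this equation into $\xi\xi^*=h$. So over $T^\circ=\{fh\ne0\}$ it restricts to a fibre bundle $U^\circ\to T^\circ$ with fibre $\mathbb C^*$.

It follows that $\pi_1(U^\circ)\to\pi_1(T^\circ)\to\pi_1(T)$ is surjective. Its kernel is normally generated by a loop generating $\pi_1$ of a fibre, together with one lift of a small loop around each component of $\{fh=0\}$. These loops can be chosen to be contractible in $U$:

* The fibre loop $|\xi|=|\xi^*|$ shrinks to a point as $h\to0$.
* Near a general point of $\{h=0\}$, the map $U\to T$ has the section $(\xi,\xi^*)=(1,h)$. Near a general point of $\{f=0\}$, it has the section $(z,w)=(0,\sqrt h)$. The lifts of the small loops by these sections bound discs.

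Since $\pi_1(U^\circ)\to\pi_1(U)$ is surjective, $\pi_1(U)\to\pi_1(T)=\pi_1(E)$ is an isomorphism.

## 3. Distinguishing the fibres

Let $F=\{f=0\}\subset\mathbb P^r$. In this section $h$ denotes a form of degree $2r+4$ in $x$ alone. We assume that $h$ is *admissible*, meaning that $H=\{h=0\}$ is smooth and transversal to $F$.

**Proposition 2.** *Let $h_1,h_2$ be admissible. If the varieties $w^2=fz^2+h_1$ and $w^2=fz^2+h_2$ are birational, then some automorphism of $\mathbb P^r$ preserves $F$ and maps $H_1$ to $H_2$.*

Setting $x_0=1$, we regard $f$ and $h$ as elements of $k=\mathbb C(\mathbb P^r)$. The function field of the variety $w^2=fz^2+h$ is $L=k(C)$, where $C$ is the smooth conic
$$C=\{w^2=fz^2+hy^2\}\subset\mathbb P^2_k .$$
We use two simple facts.

**(I)** *$f$ is not a square in $\mathbb C(H)$, and $h$ is not a square in $\mathbb C(F)$.* Indeed, $F\cap H$ is nonempty because $r\ge2$. The intersection is transversal and the degrees are even, so $f|_H$ and $h|_F$ have odd order along each of its components.

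**(II)** *A wedge product of forms $d\log g=dg/g$ has at most a simple pole along any prime divisor of a normal variety.* To see this, write each $g$ as a unit times a power of a fixed uniformizer.

**Lemma 3.** *Let $W$ be a normal projective model of $L$ on which the projection $p\colon W\to\mathbb P^r$ is a morphism, so that its generic fibre is $C$. Let $A\neq B$ be closed points of $C$ outside $\{yz=0\}$, viewed as prime divisors on $W$. Then $W$ carries a nonzero rational pluricanonical form with no poles other than $A$ and $B$.*

*Proof.* **The form.** Choose a finite Galois extension $\tilde k/k$ that contains $\sqrt f$ and $\sqrt h$ and splits $A$ and $B$. Say $A$ splits into $m$ points $a$, and $B$ into $n$ points $b$. Put $\tilde L=\tilde k(C)$. Since $C_{\tilde k}\cong\mathbb P^1$, there is $g_{ab}\in\tilde L$ with divisor $a-b$, unique up to a factor in $\tilde k^*$.

We have $\deg(F+H)=4r+6\ge4(r+1)$. So there is a nonzero rational $4$-canonical form $\eta$ on $\mathbb P^r$ with $\operatorname{div}\eta\ge-F-H$. For a transcendence basis $u_1,\dots,u_r$ of $k$, write $\eta=\varphi\,(du_1\wedge\dots\wedge du_r)^{\otimes4}$, and set
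$$\omega_{ab}=\varphi\,(du_1\wedge\dots\wedge du_r\wedge d\log g_{ab})^{\otimes4},\qquad \omega=\prod_{a,b}\omega_{ab}.$$
The form $\omega_{ab}$ is nonzero and does not depend on the $u_i$. It does not depend on the choice of $g_{ab}$ either, because $du_1\wedge\dots\wedge du_r\wedge d\kappa=0$ for $\kappa\in\tilde k$. So the Galois group permutes the $\omega_{ab}$, and $\omega$ is a rational $4mn$-canonical form on $W$.

On $C_{\tilde k}$, the form $d\log g_{ab}$ has poles only at $a$ and $b$. So $A$ and $B$ are the only poles of $\omega$ that dominate $\mathbb P^r$. It remains to show that $\omega$ has no pole along a prime divisor $G$ with $Z=p(G)\ne\mathbb P^r$.

**A first estimate.** On the normalization of $W$ in $\tilde L$, choose a prime divisor $\tilde G$ over $G$, with ramification index $e$. For a function $g$ and a $j$-canonical form $\theta$, put
$$v(g)=\frac{\operatorname{ord}_{\tilde G}g}{e},\qquad\lambda(\theta)=\frac{\operatorname{ord}_{\tilde G}\theta+j}{e}.$$
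Then $v$ extends $\operatorname{ord}_G$, the function $\lambda$ is additive on products, and $\lambda(g\theta)=v(g)+\lambda(\theta)$. The Hurwitz formula gives $\lambda(\omega)=\operatorname{ord}_G\omega+4mn$. So we must prove
$$\sum_{a,b}\lambda(\omega_{ab})\ge4mn.\tag{3}$$

Take the $u_i$ to be local coordinates at a general point of $Z$, with $Z=\{u_1=\dots=u_c=0\}$. By transversality, we can arrange that each of $F,H$ that contains $Z$ is defined by one of $u_1,\dots,u_c$. Put $\ell=v(u_1\cdots u_r)$. This is an integer, and $\ell\ge c\ge1$. We have $v(\varphi)\ge-\ell$, and $v(\varphi)\ge0$ if $Z\not\subset F\cup H$. Moreover,
$$\lambda(\omega_{ab})=v(\varphi)+4\ell+4\lambda(\theta_{ab}),\qquad\text{where }\ \theta_{ab}=d\log u_1\wedge\dots\wedge d\log u_r\wedge d\log g_{ab}.$$
By (II), $\lambda(\theta_{ab})\ge0$. This proves (3) if $\ell\ge2$ or if $Z\not\subset F\cup H$.

Otherwise $\ell=c=1$ and $Z$ is $F$ or $H$. Then $\lambda(\omega_{ab})\ge3+4\lambda(\theta_{ab})$, so it suffices to prove
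$$\sum_{a,b}\lambda(\theta_{ab})\ge\frac{mn}4.\tag{4}$$

**The remaining case.** Suppose $Z=H$. The case $Z=F$ is the same with $(f,z)$ and $(h,y)$ exchanged. Now $v|_k=\operatorname{ord}_H$, so $v(h)=1$ and $v(f)=0$. Put
$$\xi=\frac{w+\sqrt f\,z}{y},\qquad\xi^*=\frac{w-\sqrt f\,z}{y},\qquad\text{so that }\ \xi\xi^*=h.$$
As $v(f)=0$, the extension $L(\sqrt f)/L$ is unramified at $v$. So $v(\xi)$ and $v(\xi^*)$ are *integers* with sum $1$. Choose the sign of $\sqrt f$ so that $v(\xi)\le0$.

The function $\xi$ is a coordinate on $C_{\tilde k}\cong\mathbb P^1$, and its values $\xi_a,\xi_b$ at our points lie in $\tilde k^*$. Let $\rho(a)$ be the point of the interval $[0,1]$ nearest to $v(\xi_a)$, and define $\rho(b)$ likewise. Then (4) follows from the two statements
$$\lambda(\theta_{ab})\ge\rho(a)\rho(b),\tag{5}$$
$$\sum_a\rho(a)=\frac m2,\qquad\sum_b\rho(b)=\frac n2.\tag{6}$$

To prove (5), we may assume that $v(\xi_a)>0$ and $v(\xi_b)>0$, since otherwise the right side is zero. Take $g_{ab}=(\xi-\xi_a)/(\xi-\xi_b)$. Then
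$$d\log g_{ab}=\frac{g_{ab}-1}{g_{ab}}\;d\log(g_{ab}-1)=\frac{\xi_b-\xi_a}{\xi-\xi_a}\;d\log(g_{ab}-1).$$
Since $v(\xi-\xi_a)=v(\xi)\le0$, fact (II) gives
$$\lambda(\theta_{ab})\ge v(\xi_b-\xi_a)\ge\min\{v(\xi_a),v(\xi_b)\}\ge\rho(a)\rho(b).$$

To prove (6), recall that the decomposition group of $v|_{\tilde k}$ maps onto the Galois group of the residue field extension. By (I), some $\sigma\in\operatorname{Gal}(\tilde k/k)$ therefore preserves $v|_{\tilde k}$ and sends $\sqrt f$ to $-\sqrt f$. It permutes the points $a$, and
$$\sigma(\xi_a)=\xi^*(\sigma a)=h/\xi_{\sigma a}.$$
Hence $v(\xi_a)+v(\xi_{\sigma a})=1$, and so $\rho(a)+\rho(\sigma a)=1$. Summing over $a$ gives the first equality in (6). The second is proved in the same way. ∎

*Proof of Proposition 2.* Use the birational map to identify the two function fields, so that $L=k_1(C_1)=k_2(C_2)$. Here $k_i=\mathbb C(S_i)$, where $S_1,S_2$ are two copies of $\mathbb P^r$. Choose a normal projective model $W$ of $L$ on which both projections $p_i\colon W\to S_i$ are morphisms.

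**Step 1: $k_1=k_2$.** Suppose $\chi\in k_2\setminus k_1$. Then $\chi$ is a nonconstant function on $C_1$, so it takes each complex value at some closed point. Choose distinct closed points $A,B\in C_1$, outside the finite set $\{yz=0\}$, at which $\chi$ takes complex values. Since $\chi\in k_2$, the divisors $A$ and $B$ do not dominate $S_2$.

A general fibre $\Gamma$ of $p_2$ is a smooth rational curve in $W_{\rm reg}$ with trivial normal bundle, so $K_W\cdot\Gamma=-2$. But $\Gamma$ misses $A\cup B$. So the form of Lemma 3 restricts to a nonzero regular section of a positive power of $\omega_W|_\Gamma$, a contradiction. Thus $k_2\subset k_1$, and by symmetry $k_1=k_2=:k$.

This equality defines a birational map $\psi\colon S_1\dashrightarrow S_2$. The conics $C_1$ and $C_2$ have the same function field over $k$, so they are isomorphic. Both are anticanonically embedded, so their equations agree up to a scalar and a linear change of variables over $k$.

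**Step 2: the conic detects $F$ and $H_i$.** Call a discrete valuation of $k/\mathbb C$ *good* if the conic has a diagonal equation whose coefficients are units, and *bad* otherwise. We claim that the bad prime divisors of $S_i$ are exactly $F$ and $H_i$.

Along any other prime divisor, $f$ and $h_i$ have even order, so rescaling $y$ and $z$ makes the coefficients units. Now let $\nu$ be the order along $H_i$; the case of $F$ is symmetric. By (I), for all $w,z,y$ in the completion $k_\nu$,
$$\nu(w^2-fz^2-h_iy^2)=\min\{2\nu(w),\ 2\nu(z),\ 2\nu(y)+1\}.$$
So over $k_\nu$ this quadratic form has no nontrivial zero, and it takes values of both even and odd valuation. Both properties survive scaling and linear changes of variables.

A diagonal form with unit coefficients cannot have both properties. If its reduction has a nontrivial zero, that zero lifts by Hensel's lemma. If not, all its nonzero values have even valuation. This proves the claim.

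**Step 3: $\psi$ is an isomorphism.** Regard $\Lambda_i=H^0(S_i,K_{S_i}+H_i)\cong H^0(\mathbb P^r,\mathcal O(r+3))$ as a space of rational $r$-forms of the field $k$. Any nonzero $\theta\in\Lambda_1$ has a pole along some prime divisor $G\subset S_2$. Let $Z\subset S_1$ be the centre of $G$. Then $Z\subset H_1$, because $\theta$ is regular elsewhere.

Suppose $Z\ne H_1$. Choose local coordinates at a general point of $Z$ with $H_1=\{u_1=0\}$ and $u_2|_Z=0$. Then $\theta$ is a regular multiple of $u_2\cdots u_r\,d\log u_1\wedge\dots\wedge d\log u_r$. By (II) it has no pole along $G$, a contradiction.

So $G$ and $H_1$ define the same valuation. In particular $G$ is unique and does not depend on $\theta$, and $\Lambda_1\subset H^0(S_2,K_{S_2}+G)$. By Step 2, $G$ is $F$ or $H_2$. Since $\deg F<\deg H_1=\deg H_2$, comparing dimensions gives $G=H_2$ and $\Lambda_1=\Lambda_2$.

Both linear systems are very ample, so $\psi$ is an isomorphism. It maps $H_1$ to $H_2$, and it maps the other bad divisor $F$ to $F$. ∎

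## 4. End of the proof of Theorem 1

**Proof of (c).** Only finitely many automorphisms of $\mathbb P^r$ preserve $F$. Indeed, such an automorphism preserves the zero set $\{x_0\cdots x_r=0\}$ of the Hessian of $f$. So it is given by a monomial matrix, whose nonzero entries are $(2r+2)$-th roots of unity up to a common scalar.

Return to the family of §2. The fibre $X_t$ has equation $w^2=fz^2+h_t$, where $h_t=s_0(t)q_0+s_1(t)q_1$. By (1) and generic smoothness, $h_t$ is admissible for all but finitely many $t\in E$. Since $q_0$ and $q_1$ are linearly independent, the map $t\mapsto\{h_t=0\}$ is at most two-to-one.

By Proposition 2, each birational class contains only finitely many fibres with $h_t$ admissible. It therefore contains only finitely many fibres in all. This proves (c).

**The consequences.** By purity of the branch locus, a quasi-étale cover of $X$ is étale over $X_{\rm reg}$. By (d), it agrees there with $X\times_EE'$ for an étale cover $E'\to E$. Both are normal, so they agree everywhere.

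Likewise, (d) shows that the universal cover of $X_{\rm reg}$ is $X_{\rm reg}\times_E\mathbb C$, and that the quasi-étale universal cover of $X$ is $\tilde X=X\times_E\mathbb C$. Each point of $E$ has a countably infinite preimage in $\mathbb C$. So by (c), each fibre over $\mathbb C$ is birational to exactly countably many others.

Finally, suppose $\tilde X\cong M\times\mathbb C^q$ with $M$ compact. The maximal compact connected analytic subsets of $\tilde X$ are the fibres $X_t$. Those of $M\times\mathbb C^q$ are the copies of $M$. So all the $X_t$ are biholomorphic, and hence isomorphic by Chow's theorem. This contradicts (c). ∎
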